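# Rydberg controlled-PHASE gates that are Doppler-insensitive to any order at a decay cost independent of the order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Counter-propagating dual-pulse driving suppresses the leading Doppler error of a Rydberg blockade gate. The standard gate that is fully insensitive at first order has a Rydberg exposure (time-integrated Rydberg population) of $5.56/\Omega$, where $\Omega$ is the peak Rabi frequency. This nearly doubles the minimal decay error. We prove that, under ideal blockade and with global beams, higher orders need no further exposure. For two identical counter-propagating pulses, the infimum of the exposure is the same at every order and lies below $4.67/\Omega$. When the beams drive two Rydberg sublevels, the infimum equals that of gates with no Doppler protection and lies below $2.94/\Omega$. Precision over a fixed velocity range does have a cost: for Doppler shifts up to $w\le\Omega$, the least exposure of a dual-pulse gate with error $\mathcal E\to0$ is $\Theta[w\ln(1/\mathcal E)/\Omega^2]$.

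---

Rydberg blockade [1] is the main source of entanglement between neutral atom qubits, and measured controlled-Z (CZ) fidelities have reached 99.85% [2]. Two errors remain even with perfect lasers and a strong blockade: Rydberg decay, and the Doppler shifts of moving atoms.

To leading order the decay error is $\Gamma\tau$. Here $\Gamma$ is the decay rate, and the exposure $\tau$ is the time integral of the Rydberg population, averaged over the four computational inputs. For atoms at rest and one globally driven Rydberg level, Zhao et al. [3] certified that the least exposure of a CZ gate lies between $2.9312/\Omega$ and $2.9359/\Omega$. It is natural to ask how much must be added to protect the gate against motion.

Sun, Xu and Liu [4] cancelled the first-order Doppler phase by applying one modulated pulse twice, from opposite directions. Keating et al. [5] had cancelled it in adiabatic dressing by driving two Rydberg sublevels with opposite beams, and Shi [6] also used two Rydberg states. Jandura, Thompson and Pupillo [7] and Fromonteil, Bluvstein and Pichler [8] removed the first-order leakage as well. The shortest such gate found in Ref. [7] has $\tau=5.56/\Omega$. Recent qubit-echo gates [9,10] cancel static detunings at first order, and that of Ref. [10] has 2.18 times the exposure of the time-optimal gate. These results suggest that each order of protection is paid for in decay.

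In this letter, we show that it need not be. A weak tail appended to an existing gate can cancel its Doppler errors to any order while adding arbitrarily little exposure. Cancelling Taylor coefficients in a dispersion parameter is familiar from ensemble control [11]. What is new is doing so for two independently moving, blockaded atoms at vanishing cost, which determines the least exposure at every order.

A global laser couples the qubit state $|0\rangle$ to a Rydberg level and leaves $|1\rangle$ untouched. We assume ideal blockade and free flight during the gate, and set $\hbar=\Omega=1$. Write $|G\rangle$ for an input with $m$ atoms in $|0\rangle$, so $m=1$ for $|01\rangle,|10\rangle$ and $m=2$ for $|00\rangle$. Let $|r_j\rangle$ be the state with the $j$th of these atoms excited. A beam of direction $s=\pm1$ gives

$$H=\sum_{j=1}^m\Big[g(t)|r_j\rangle\langle G|+\text{H.c.}+s\,\delta_j|r_j\rangle\langle r_j|\Big],\qquad |g|\le\tfrac12 .\tag{1}$$

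Here $\delta_j$ is the Doppler shift of atom $j$, and the phase of $g$ contains any intentional detuning. Equation (1) also holds for quantized motion. The light couples momentum $p_j$ only to $p_j+sk$, and the constant recoil shift is absorbed into the laser frequency.

We consider two configurations.

- **Dual pulse.** A pulse with $s=+1$ is followed by one with $s=-1$. Population excited by the first and returned by the second gains momentum $2k$. The amplitude to recover the initial internal and motional state is therefore exactly $A_m=a_m^+(\delta)\,a_m^-(-\delta)$, where $a_m^\pm$ are the return amplitudes of the two waveforms under Eq. (1) with $s=1$.
- **Two sublevels.** Each beam drives its own Rydberg sublevel, as in Ref. [5], and all Rydberg pairs are blockaded. The Hamiltonian is the sum of Eq. (1) over $s$, with states $|r_j^s\rangle$ and controls obeying $|g_+|^2+|g_-|^2\le\frac14$. The return amplitude is again called $A_m$.

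The CZ phase constraint is $\theta_2=2\theta_1+\pi$, with $\theta_1$ independent of the velocities. We define the Doppler error as

$$\mathcal E(w)=\min_{\theta_1}\ \max_{m,\ |\delta_j|\le w}\big[1-\operatorname{Re}(e^{-i\theta_m}A_m)\big].\tag{2}$$

The average gate infidelity used in Ref. [4] is at most $2\mathcal E$ throughout this band. A gate has *order $n$* if $\mathcal E(w)=O(w^{2n+2})$. Order 0 means an exact CZ for atoms at rest, and the Doppler-robust gate of Ref. [7] has order 1. Exposures are evaluated at $\delta=0$, and for a dual pulse we add those of its two pulses.

Let $\tau_{1/2}$ be the infimum of the exposure of a single pulse that returns atoms at rest to $|G\rangle$ with phases obeying $\phi_2-2\phi_1\equiv\pm\pi/2$. Let $\tau_{\rm CZ}$ be the infimum over order-0 gates with two sublevels.

**Result 1.** *For every $n\ge0$:*

*(a) The infimum of the exposure of order-$n$ dual-pulse gates with identical pulses is $2\tau_{1/2}<4.67/\Omega$.*

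*(b) The infimum of the exposure of order-$n$ two-sublevel gates is $\tau_{\rm CZ}<2.9359/\Omega$.*

*More precisely, take any order-0 "seed" gate of either kind, with exposure $\tau_s$. There is a constant $C$, depending on the seed and on $n$, such that for all large $\lambda$ some gate of the same kind and of duration at most $C\lambda$ satisfies*

$$\tau\le\tau_s+\frac C\lambda,\qquad \mathcal E(w)\le\frac{C}{\lambda^2}(\lambda w)^{2n+2}\quad\text{for }\lambda w\le\tfrac12 .\tag{3}$$

The lower bounds in (a) and (b) are immediate, because an order-$n$ gate also has order 0. The number in (a) is derived in Supplement B. The number in (b) follows from Ref. [3] by using only one sublevel. It remains to prove Eq. (3).

The mechanism is easiest to see at first order with two equally driven sublevels. The undriven combination $(|r_j^+\rangle-|r_j^-\rangle)/\sqrt2$ acquires the amplitude $-i\delta_j\int b_j\,dt$, where $b_j$ is the amplitude of the driven combination. Holding an amplitude of size $1/\lambda$ for a time $\lambda$ changes this integral by an amount of order one. The exposure is quadratic in the amplitude, so it grows only by $O(1/\lambda)$. The difficulty is to use this freedom for all leakage and phase terms of both atoms with one global waveform.

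Take $s=+1$, and let $u_j=c_j/c_G$ be the ratio of the amplitudes on $|r_j\rangle$ and $|G\rangle$. Then

$$i\dot u_j=\delta_ju_j+g-g^*u_j\sum_lu_l,\qquad \frac{d}{dt}\ln c_G=-ig^*\sum_lu_l .\tag{4}$$

For a large number $M$ and $\lambda\ge M^3$, set

$$\epsilon=M^2/\lambda,\qquad \Delta=\lambda/M,\qquad x_j=\lambda\delta_j,\qquad v_j=u_j/\epsilon .$$

The tail is built from three operations.

- A **wait** has $g=0$ for a time $\lambda$. It maps $v_j\to e^{-ix_j}v_j$.
- A **kick** of complex weight $\kappa$ has $g=i\epsilon\kappa$ for unit time. It maps $v_j\to v_j+\kappa$ and adds $-\epsilon^2(\bar\kappa\sum_jv_j+m|\kappa|^2/2)$ to $\ln c_G$.
- A **swap** has $g=\frac12e^{-i\Delta t}$ for a time $2\pi\Delta$. It maps $v\to-v$ for $m=1$ and $(v_1,v_2)\to(v_2,v_1)$ for $m=2$. It adds the single-qubit phase $-im\pi/2$ to $\ln c_G$.

Supplement A shows that these rules hold with errors $O(1/M)$ in $v$ and $O(\epsilon^2/M)$ in $\ln c_G$, uniformly for complex $|x_j|\le1$. It also shows that $u=O(\epsilon)$ at all intermediate times. That far-detuned light imprints a phase at vanishing exposure was noted in Ref. [3]. Here its role is to move the excitation between the atoms, so that the amplitude samples both Doppler shifts.

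We first solve the limiting problem, in which the three rules are exact and $v=0$ initially. Before kick $\ell$, suppose that $a$ waits have occurred after an even number of swaps and $b$ waits after an odd number. Let $\sigma=\pm1$ be the parity of the number of swaps so far. In the interaction picture of the waits and swaps, the kick adds $\kappa_\ell e_\ell$, where

$$e_\ell=\sigma e^{i(a+b)x}\quad(m=1),\qquad e_\ell=\big(e^{i(ax_1+bx_2)},\,e^{i(ax_2+bx_1)}\big)\quad(m=2).$$

For real $x$, the final interaction-picture amplitude $Z$ and the phase $\epsilon^2\Phi$ accumulated in the kicks are given by

$$Z=\sum_\ell\kappa_\ell e_\ell,\qquad \Phi=-\operatorname{Im}\sum_{\ell'<\ell}\bar\kappa_\ell\kappa_{\ell'}\,e_\ell^\dagger e_{\ell'} .\tag{5}$$

Let $[\,\cdot\,]$ denote the Taylor polynomial of total degree at most $n$. For $m=2$ the second component of $Z$ follows from the first by exchanging $x_1$ and $x_2$. Thus $[Z]$, taken over both sectors, is a pair of complex polynomials, one in $x$ and one in $(x_1,x_2)$. Likewise $[\Phi]$ is a pair of real polynomials, the second one symmetric.

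Define a *run* as $n+1$ repetitions of (wait, kick), followed by a swap. A *block* consists of $2n+2$ runs. The points $(a,b)$ of its kicks form a staircase with $n+1$ horizontal segments, where $\sigma=+1$, and $n+1$ vertical segments, where $\sigma=-1$.

*The kicks of one block can produce any $[Z]$.* Otherwise a nonzero linear functional would annihilate all their $[e_\ell]$. This gives polynomials $P(a,b)$ and $Q$ of degree at most $n$, not both zero, with

$$P(a,b)+\sigma Q(a+b)=0$$

at every kick. Then $P(a,b)+Q(a+b)$ vanishes at $n+1$ points on each of $n+1$ horizontal lines, so it vanishes identically. The vertical lines give the same conclusion for $P(a,b)-Q(a+b)$. Hence $P=Q=0$, a contradiction.

The tail consists of an initial kick followed by three blocks, I, II and III. All entries of the vector $e_0$ of the initial kick equal 1. Choose base weights $\kappa^*$ as follows:

- the initial kick has weight 1;
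- blocks I and III have zero weights;
- block II has real weights with $[\sum_{\rm II}\kappa_\ell e_\ell]=-e_0$.

Real weights suffice because every $e_\ell$ is a real power series in $ix$, so we may take the real part of a complex solution. At $\kappa^*$ we have $[Z]=0$. Also, $\Phi$ is odd under $x\to-x$, because this substitution conjugates each term of the sum in Eq. (5).

*The derivative of $\kappa\mapsto([Z],[\Phi])$ at $\kappa^*$ is surjective.* Vary block I so that $Z$ changes by $dZ$. Through degree $n$, Eq. (5) gives

$$d\Phi=-\operatorname{Im}\big(dZ^\dagger e_0-e_0^\dagger dZ\big)=2\operatorname{Im}(e_0^\dagger dZ).$$

This equals $2\operatorname{Im}dZ(x)$ for $m=1$ and $2\operatorname{Im}[dZ_1(x_1,x_2)+dZ_1(x_2,x_1)]$ for $m=2$. It therefore takes every allowed value. A variation of block III changes $[Z]$ arbitrarily and leaves $[\Phi]$ unchanged to first order, since the preceding kicks sum to zero through degree $n$. The two variations together prove surjectivity.

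We now return to the exact dynamics and prove (a). Append the tail to the seed pulse, and apply the result from both directions. The seed returns atoms at rest to $|G\rangle$, so at its end

$$v=O(M^{-2}),\qquad \ln c_G=i\phi_m+(\text{a term linear in }\delta)+O(\epsilon^2/M^4).\tag{6}$$

Only the even part of the phase survives in $a_m(\delta)a_m(-\delta)$, so the linear term drops out.

Let $\tilde F(\kappa)$ collect two sets of exact Taylor coefficients through degree $n$. The first is that of the final $v$ in the interaction picture. The second is that of the even part of the phase, after subtracting $\phi_m$ and the swap phases and dividing by $\epsilon^2$. By Eq. (6), the three rules and Cauchy's estimates,

$$\tilde F=F+O(1/M),\qquad F=([Z],[\Phi]_{\rm even}),$$

uniformly near $\kappa^*$ and for $\lambda\ge M^3$.

We have $F(\kappa^*)=0$, with a surjective derivative. On a suitable affine subspace through $\kappa^*$, $F$ is thus a diffeomorphism from a neighborhood onto a closed ball about zero. Fix $M$ so large that $|\tilde F-F|$ is less than the radius of this ball. The continuous map $y\mapsto y-\tilde F(F^{-1}y)$ sends the ball into itself. Brouwer's theorem gives a fixed point, and hence weights with $\tilde F(\kappa)=0$ exactly.

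For these weights, Cauchy's estimates give $|u|\le C\epsilon|x|^{n+1}$ and a phase error of at most $C\epsilon^2|x|^{n+1}$, where $|x|=\max_j|x_j|\le\frac12$. Since $|c_G|^{-2}=1+\sum_j|u_j|^2$ for real $\delta$, the error bound in Eq. (3) follows. The tail lasts $O(\lambda)$ and has Rydberg population $O(\epsilon^2)$. With $M$ fixed, its exposure is $O(1/\lambda)$, also for moving atoms in the band. The kicks obey $|g|\le\frac12$ once $\lambda$ is large. This proves (a).

For (b), we first remove the linear term in Eq. (6). Let $\boldsymbol\sigma^{(1)}$ be the Pauli vector of the two sublevels of atom 1, and let $\mathbf S_m=\int\langle\boldsymbol\sigma^{(1)}\rangle dt$ along the seed at $\delta=0$. First-order perturbation theory and exchange symmetry give the linear term as $-iS_m^z\sum_j\delta_j$.

A constant SU(2) rotation of $(g_+,g_-)$ preserves the amplitude bound, the gate at $\delta=0$ and the exposure. It rotates the real vectors $\mathbf S_1$ and $\mathbf S_2$ together. We choose it to put both in the $xy$ plane, so the linear term vanishes. For a seed that uses one sublevel, this amounts to splitting the light equally between the beams.

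Now append a tail with weights $\kappa^+$ on the $+$ beam, and then a tail with weights $\kappa^-$ on the $-$ beam. During each tail, the undriven sublevel does not enter the equations for the driven one. Its ratio $v$ is only multiplied by known invertible phase factors, up to $O(1/M)$. After dividing these out, the limiting map is

$$\Big([Z(\kappa^+;x)],\ [Z(\kappa^-;-x)],\ [\Phi(\kappa^+;x)+\Phi(\kappa^-;-x)]\Big).$$

It vanishes at $\kappa^\pm=\kappa^*$ because $\Phi$ is odd there, and its derivative is surjective. The same fixed-point argument and estimates prove Eq. (3), which completes the proof of Result 1.

For example, $\lambda=w^{-1/2}$ gives an exposure $\tau_s+O(\sqrt w)$ and an error $O(w^{n+2})$. As the atoms are cooled, the Doppler error can thus fall faster than any prescribed power while the decay error approaches that of the seed.

The band in Eq. (3) narrows as the tail grows. For dual pulses, some trade-off of this kind is unavoidable.

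**Result 2.** *Let $0<w\le\Omega$. There is a universal constant $C$ such that every dual-pulse gate, with possibly different pulses and any duration, obeys*

$$\mathcal E(w)\ge\exp\!\big[-C(1+\Omega\tau)\,\Omega/w\big].\tag{7}$$

*Conversely, for fixed $w$ and all sufficiently small $\eta$, some gate with two identical pulses has $\mathcal E(w)\le\eta$ and $\tau\le Cw\ln(1/\eta)/\Omega^2$.*

The proofs are in Supplements C and D. The first continues the return amplitudes to complex Doppler shifts. The second combines adiabatic dressing at many detunings. Together they give the least exposure as $\Theta[w\ln(1/\mathcal E)/\Omega^2]$ when $\mathcal E\to0$.

These results are analytic, and their scope is the model of Eq. (1). Finite blockade, trap forces and laser noise are not included. The gates save exposure at the expense of duration, whereas the pulse of Ref. [7] was optimized for duration. We have not evaluated the constant in Eq. (3), so we claim no advantage for a particular apparatus. We also leave open whether Eq. (7) can be attained at bounded exposure as $w\to0$.

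In conclusion, the order of Doppler insensitivity does not determine the decay error of a blockade gate. With dual-pulse driving, every order is available at an exposure at least 16% below that of the first-order gate of Ref. [7]. With two sublevels the reduction is at least 47%, and the infimum is the same as for atoms at rest. For dual pulses, the quantity that eventually requires more exposure is the product of the Doppler bandwidth and the logarithm of the precision.

## Supplemental Material

### A. Errors of the three operations

Let $v$ and $\kappa$ be bounded, and let $|x_j|\le1$ be complex. All constants here are independent of $M$ and $\lambda$. Note that $\epsilon\le1/M$, $1/\Delta=\epsilon/M$ and $|\delta_j|\le1/\Delta$.

The rule for a wait is exact. During a kick, Eq. (4) reads

$$\dot v_j=\kappa-i\delta_jv_j+\epsilon^2\bar\kappa v_j\sum_lv_l,\qquad \frac d{dt}\ln c_G=-\epsilon^2\bar\kappa\sum_lv_l .$$

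Integrating over unit time gives the kick rule with the stated errors.

For a swap, put $c_j=e^{-i\Delta t}\tilde c_j$. The Hamiltonian becomes a constant symmetric matrix, with Rydberg energies $\delta_j-\Delta$ and couplings $\frac12$. Its isolated eigenvalue near zero obeys

$$E=\frac14\sum_j\frac1{\Delta+E-\delta_j}=\frac m{4\Delta}+O(\Delta^{-3}).$$

The corresponding eigenvector has component $1$ on $|G\rangle$ and components $1/[2(\Delta+E-\delta_j)]$ on $|r_j\rangle$. The left eigenvector is its transpose. The spectral projector $\Pi$ therefore has $\Pi_{GG}=1+O(\Delta^{-2})$, and both $(1-\Pi)|G\rangle$ and $\langle G|(1-\Pi)$ are $O(1/\Delta)$.

For $t\le2\pi\Delta$ the propagator satisfies $\|U\|\le e^{2\pi/M}$. Writing $U=e^{-iEt}\Pi+(1-\Pi)U(1-\Pi)$ gives

$$U_{GG}=e^{-iEt}+O(\Delta^{-2}),\qquad U_{Gr},\,U_{rG}=O(1/\Delta).$$

At the end of the swap, $U_{GG}=e^{-im\pi/2}+O(\Delta^{-2})$.

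At $\delta=0$, the dressed symmetric Rydberg state has energy $-\Delta-E$, and the antisymmetric one has energy $-\Delta$. In the original frame they acquire the factors $i^m+O(\Delta^{-2})$ and $1$. Relative to $U_{GG}$, the symmetric state is multiplied by $(-1)^m$, and for $m=2$ the antisymmetric state is multiplied by $-1$. This is the swap rule. Nonzero $\delta$ changes $U_{rr}$ by $O(\Delta/\lambda)=O(1/M)$.

Finally,

$$u\to\frac{U_{rG}+U_{rr}u}{U_{GG}+U_{Gr}u},\qquad c_G\to(U_{GG}+U_{Gr}u)\,c_G .$$

The errors are $O(1/M)$ in $v$ and $O(\Delta^{-2}+\epsilon/\Delta)=O(\epsilon^2/M)$ in $\ln c_G$. The same bounds give $u=O(\epsilon)$ during the swap.

### B. A seed with $2\tau<4.67$

We adapt the two-segment pulse of Levine et al. [12]. Each segment has unit Rabi frequency, detuning $D$ and length $t=2\pi/R_2$, where $R_m=\sqrt{m+D^2}$. Put $\chi=\pi(1-R_1/R_2)$.

One segment returns the $m=2$ sector to $|G\rangle$ with amplitude $-e^{-iDt/2}$. For $m=1$ it leaves the ground amplitude

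$$a=-e^{-iDt/2}\big[\cos\chi-i(D/R_1)\sin\chi\big].$$

Choose the phase jump between the segments so that it turns the $m=1$ state $\psi$ into $e^{2i\arg a}\bar\psi$. The segment propagator is symmetric and unitary, so the second segment retraces the populations and ends in $e^{2i\arg a}|G\rangle$. Hence

$$\phi_2-2\phi_1\equiv\beta(D)=Dt+4\arctan\!\big[(D/R_1)\tan\chi\big]\pmod{2\pi}.$$

Integrating the Rabi populations, the exposure of two such pulses is

$$2\tau=\frac{t+R_1^{-1}\sin2\chi}{R_1^2}+\frac t{R_2^2}.$$

Direct evaluation gives $\beta(0.728)=4.7119$ and $\beta(0.730)=4.7181$. These bracket $3\pi/2=4.7124$, so some intermediate $D$ gives an exact seed. The exposure decreases with $D$ on this interval and equals $4.664$ at $D=0.728$. Thus $2\tau_{1/2}<4.67$.

### C. Proof of the lower bound (7)

Here $C$ denotes universal constants, and we may assume $\mathcal E<1$. It suffices to consider equal shifts $\delta_1=\delta_2=z$. Sector $m$ is then a two-level system with coupling $g_m=\sqrt m\,g$.

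Write $y=-\operatorname{Im}z$. Define $a_m(z)=a_m^+(z)$ and $\tilde a_m(z)=\overline{a_m^-(-\bar z)}$. The latter is the return amplitude of the conjugated second pulse, which has the same exposure. These functions are entire and bounded by 1 for $y\ge0$.

*Smallness near the band.* On $[-w,w]$ we have $A_m=a_m\overline{\tilde a_m}$, so $|a_m-e^{i\theta_m}\tilde a_m|^2\le2\mathcal E$. Since $e^{i\theta_2}=-e^{2i\theta_1}$, the function

$$K=a_2\tilde a_1^2+\tilde a_2a_1^2$$

obeys $|K|\le3\sqrt{2\mathcal E}$ on the band. It also obeys $|K|\le2$ for $y\ge0$.

The two-constants theorem [13] bounds $\ln|K|$ by the average of these boundary bounds with respect to harmonic measure. From any point of the square $\Sigma=\{|\operatorname{Re}z|\le2,\ 2\le y\le4\}$, the band has harmonic measure at least $4w/(13\pi)>w/11$. With $N=w\ln(1/\mathcal E)$, we obtain

$$|K|\le5e^{-N/22}\quad\text{on }\Sigma .\tag{S1}$$

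*Bounds in terms of the exposure.* Consider one pulse and $y\ge2$. The ratio $u$ of the excited to the ground amplitude obeys $i\dot u=zu+g_m-g_m^*u^2$. At $|u|=\frac12$ its modulus decreases, since $-y/2+5/(4\sqrt2)<0$. Hence $|u|\le\frac12$ always, and the ground amplitude never vanishes.

Let $(c_G^0,c_r^0)$ be the solution at $z=0$, and put $\zeta=c_G^0u-c_r^0$. Then

$$i\dot\zeta=(z-g_m^*u)\zeta+zc_r^0 .$$

The damping rate is at least $4y/5$. Young's inequality in time gives $\|\zeta\|_2\le\frac{5|z|}{4y}\|c_r^0\|_2$. Also $|u|\le(|c_G^0|+|c_r^0|)|u|\le|\zeta|+\frac32|c_r^0|$, and $\|c_r^0\|_2^2\le4\tau$. Therefore

$$\|u\|_2^2\le C\tau|z|^2/y^2 .\tag{S2}$$

The logarithm of the squared norm of the state decreases at the rate $2y|u|^2/(1+|u|^2)$. It follows that

$$|a_m|^2\ge\tfrac45\exp(-C\tau|z|^2/y).\tag{S3}$$

Next let $u$ be the ratio for $m=1$, and $\sqrt2\,U$ the ratio for $m=2$. Their difference $d=U-u$ obeys

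$$i\dot d=[z-g^*(U+u)]d-g^*U^2,$$

with damping rate at least $3y/4$. Thus $\|d\|_1\le\frac{2}{3y}\|U\|_2^2$. Equation (4) gives $\ln a_2-2\ln a_1=-2i\int g^*d\,dt$. The same estimates hold for $\tilde a_m$. Hence

$$f=(\ln a_2-2\ln a_1)-(\ln\tilde a_2-2\ln\tilde a_1)$$

is analytic for $y\ge2$, and by Eq. (S2) it satisfies

$$|f|\le C\tau|z|^2/y^3 .\tag{S4}$$

*Continuation away from the band.* We have $K=a_1^2\tilde a_2(1+e^f)$. Equations (S1) and (S3) give $|1+e^f|\le Ce^{C\tau-N/22}$ on $\Sigma$.

Either $N\le C(1+\tau)$ for a large constant $C$, and we are done, or $|1+e^f|\le e^{-N/30}\le\frac12$ on $\Sigma$. In the second case, continuity gives a single odd integer $q$ such that $h=(f-i\pi q)/|q|$ obeys $|h|\le2e^{-N/30}$ on $\Sigma$.

Take $Y=C_1(1+\tau)$ and the circle $z=-i(2+Y)+iYe^{i\vartheta}$. For a large universal $C_1$, Eq. (S4) gives $|f|\le1$ at the center, so $|h|>1$ there.

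On the circle, $y=2+Y(1-\cos\vartheta)$ and $|z|^2\le6Yy$. Hence $|h|\le C(1-\cos\vartheta)^{-2}$, and the logarithm of this bound is integrable. The arc $|\vartheta|\le2/Y$ lies in $\Sigma$. Subharmonicity of $\ln|h|$ now gives

$$0<\frac1{2\pi}\int_{-\pi}^{\pi}\ln|h|\,d\vartheta\le C-\frac{N}{15\pi Y}.$$

So $N\le C(1+\tau)$ in this case too, which is Eq. (7).

### D. A construction matching the lower bound

We use Richardson extrapolation in the inverse detuning. Fix $w$, let $n$ be large, and put $Y=9n$.

*Weights.* There are at most $n+2$ nodes $s_l\in[1,Y]$ and real weights $\mu_l$ with

$$\sum_l\mu_ls_l^{2p}=\delta_{p0}\quad(0\le p\le n),\qquad \sum_l|\mu_l|s_l\le9 .\tag{S5}$$

By duality and Carathéodory's theorem, it suffices to show the following. If $Q$ is an even real polynomial of degree at most $2n$ and $|Q(s)|\le s$ on $[1,Y]$, then $|Q(0)|\le9$.

Let $T_{2n+1}$ be the Chebyshev polynomial, and set

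$$S(s)=Q(s)\,\frac{Y\,T_{2n+1}(s/Y)}{(2n+1)s}.$$

This polynomial has degree at most $4n$. It obeys $|S(0)|=|Q(0)|$, and $|S|\le9/2$ for $1\le|s|\le Y$. Let $\|S\|$ be its maximum modulus on $[-Y,Y]$. Bernstein's inequality gives $|S'|\le4n\|S\|/\sqrt{Y^2-1}\le\|S\|/2$ on $[-1,1]$. Hence $\|S\|\le9/2+\|S\|/2$, so $\|S\|\le9$.

*Dressing loops.* Set $D_0=4wY$, $D_l=D_0/s_l$ and $\rho=1/(2D_0)$. The field $g=\rho D_le^{iD_lt}$ obeys $|g|\le\frac12$. Its dressed ground energy is $D_l\,\varepsilon_m(\delta/D_l)$, where

$$\varepsilon_m(\xi)=-\rho^2\sum_{j=1}^m\frac1{1+\xi_j-\varepsilon_m(\xi)} .$$

For $\rho\le\frac1{10}$ and complex $|\xi_j|\le\frac12$, the right side is a contraction of the disc $|\varepsilon_m|\le\frac14$. Thus $\varepsilon_m$ is analytic and bounded by $\frac14$ there. Expansion at $\xi=0$ gives

$$B=\varepsilon_2(0)-2\varepsilon_1(0)=2\rho^4+O(\rho^6).$$

A *loop* ramps this field up in a time $n^{3/2}/D_l$, holds it, and ramps it down again. We use a fixed ramp profile of Gevrey class $5/4$, meaning that its $k$th derivative is bounded by $C^{k+1}(k!)^{5/4}$. All its derivatives vanish at the endpoints.

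For such a path, with a nondegenerate gapped ground state, the adiabatic theorem [14] bounds the final state error by $C\exp(-cT^{4/5})$ up to a phase. Here $T$ is the ramp time, and the constants depend only on the gap and the derivative bounds. In units of $D_l$, the gap is at least $\frac34$ throughout the band. Each ramp therefore has error $O(e^{-cn^{6/5}})$, uniformly in $l$ and $\delta$.

Conjugating a waveform changes its return phase from $\phi(\delta)$ to $-\phi(-\delta)$. For each $l$, take a loop with hold time

$$t_l=\frac{\pi|\mu_l|}{2BD_l},$$

followed by the conjugate of a loop with no hold. The even parts of the ramp phases cancel exactly. If $\mu_l<0$, conjugate the whole pair. Our pulse is the concatenation of these pairs. Up to the adiabatic errors, the even part of its phase is

$$-\frac\pi{2B}\sum_l\mu_l\,\varepsilon_m^{\rm even}(s_l\delta/D_0).$$

*Error and exposure.* By Eq. (S5), the constant terms give $\phi_2-2\phi_1=-\pi/2$, and all terms of degree $2,\dots,2n$ vanish. On the band, $|s_l\delta_j/D_0|\le\frac14$. Cauchy's estimates then bound the remainder by $C\rho^{-4}4^{-n}$. Applying the pulse from both directions gives

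$$\mathcal E(w)\le C\rho^{-4}4^{-n}+Cn\,e^{-cn^{6/5}}\le e^{-n}$$

for large $n$.

The Rydberg population during the holds is $O(\rho^2)$. By Eq. (S5), their exposure is at most

$$C\rho^2\sum_lt_l\le\frac{C}{\rho^2D_0}\le C'wn,$$

with $C'$ universal. The ramps last $O(n^{5/2}/w)$ in total. The first-order adiabatic estimate bounds their Rydberg population by $O(\rho^2+n^{-3})$. At fixed $w$, they add only $O(\sqrt n)$ to the exposure. Taking $n=\lceil\ln(1/\eta)\rceil$ completes the proof of Result 2.
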